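\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{euscript}
\usepackage{enumerate}
\usepackage[matrix,arrow]{xy}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\dfn}{\textbf}
\newcommand{\cA}{\EuScript{A}}
\newcommand{\cC}{\EuScript{C}}
\newcommand{\cI}{\EuScript{I}}
\newcommand{\cK}{\EuScript{K}}
\newcommand{\cM}{\EuScript{M}}
\newcommand{\cN}{\EuScript{N}}
\newcommand{\sSet}{s\EuScript{S}et}
\newcommand{\Spectra}{Sp^\Sigma}
\newcommand{\ra}{\rightarrow}
\newcommand{\la}{\leftarrow}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\colim}{colim}
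\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{A direct construction of spectral enrichments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dugger proved that a stable, combinatorial model category has a
canonical class of enrichments over symmetric spectra.  We give a short
proof, in which the enrichment is written down by a formula and is
characterized by its exactness and its $\pi_0$.  The argument applies to
every stable model category with functorial factorizations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For objects $a$ and $b$ of a stable model category, the function
complexes $\Map(a,\Sigma^n b)$ fit together into an $\Omega$-spectrum.
It is much less clear that these spectra can be given a strictly
associative composition.  Dugger showed that they can, in a canonical
way, when the model category is combinatorial \cite[Th.~1.3]{D}.  He
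asked whether this hypothesis could be removed \cite[1.8]{D}.

This paper gives a direct proof of his theorem.  We work inside the
given model category, using only function complexes, suspensions and
homotopy colimits.  The combinatorial hypothesis plays no role.

\subsection{Statement of results}
Let $\Spectra$ be the category of symmetric spectra of simplicial sets,
with the stable model structure \cite{HSS}.  Dugger's theorem assigns to
a stable, combinatorial model category $\cM$ a quasi-equivalence class
of model enrichments by $\Spectra$; the definitions are recalled in
Section~\ref{se:enrich}.  The class is canonical in three senses
\cite[5.2--5.5]{D}.  It is independent of choices, it is preserved by
zig-zags of Quillen equivalences, and it contains the given enrichment
when $\cM$ is a spectral model category.

We obtain all three properties from a characterization of the class.
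Let $\cM$ be stable, and let $\cC$ be its full subcategory of
cofibrant-fibrant objects.  Call a functor $G\colon\cC\ra\sSet_*$
\dfn{linear} if it preserves weak equivalences, has $G(0)\simeq *$, and
takes homotopy pushout squares to homotopy pullback squares.  An
enrichment $\sigma$ of $\cC$, or of $\cM$, is \dfn{admissible} if for all
$a,b\in\cC$:
\begin{enumerate}[(i)]
\item $\sigma(a,b)$ is an $\Omega$-spectrum;
\item each level of $\sigma(a,-)$ is a linear functor on $\cC$;
\item the map $\cC(a,b)\ra\pi_0\sigma(a,b)$ induces a bijection
$[a,b]\ra\pi_0\sigma(a,b)$.
\end{enumerate}
Here $[a,b]$ is the set of homotopy classes of maps.

\begin{thm}
\label{th:main}
Let $\cM$ be a stable model category.
\begin{enumerate}[(a)]
\item $\cM$ has an admissible model enrichment by $\Spectra$, and any two
are quasi-equivalent.  Write $\tau_\cM$ for their common class.
\item If $L\colon\cM\ra\cN$ is a Quillen equivalence between stable model
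categories, then $L^*\tau_\cN=\tau_\cM$ and $L_*\tau_\cM=\tau_\cN$.  More
generally, transport along any zig-zag of Quillen equivalences between
$\cM$ and $\cN$ carries $\tau_\cN$ to $\tau_\cM$.  The intermediate model
categories need not be pointed or combinatorial.
\item If $\cM$ is a spectral model category, then its given enrichment
lies in $\tau_\cM$.
\end{enumerate}
\end{thm}

The class constructed in \cite{D} is transported from a spectral model
category along Quillen equivalences.  So by (b) and (c) it equals
$\tau_\cM$ whenever it is defined.  Functoriality for arbitrary Quillen
pairs is described in Remark~\ref{re:pairs}.

\subsection{The construction}
Dugger presents $\cM$ as a localization of a category of simplicial
presheaves \cite{D2} and develops a pointed version of such
presentations.  He then forms symmetric spectra over the presentation
\cite{Ho1}, and finally compares different presentations.  Schwede and
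Shipley had earlier treated simplicial, proper, cofibrantly generated
model categories \cite{SS}, and the published version of \cite{D} treats
presentable ones.  Lenhardt \cite{L} works with arbitrary stable model
categories, but enriches only the homotopy category.  Explicit
enrichments using suspensions were given by Blumberg and Mandell
\cite{BM} in the presence of simplicial tensors.  There is also a route
through $\infty$-categories: Gepner and Haugseng enrich every stable
$\infty$-category in spectra \cite[Ex.~7.4.14]{GH}, and Haugseng's
rectification theorem \cite{Ha} makes such enrichments strict.

Our proof needs no presentation, localization or rectification, and it
constructs no model structure.  Let $T$ be Goodwillie's linearization of
functors $\cC\ra\sSet_*$, with its natural map $G\ra TG$.  Let $\cI$ be
the category of finite ordinals and order-preserving injections.  The
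enrichment is
\[
\tau(a,b)_m=\hocolim_{k\in\cI}\;
T^k\bigl(\cC(a,-)_+\wedge S^m\bigr)(b).
\]
The term $k=1$ is already the desired mapping spectrum, and further
applications of $T$ do not change its homotopy type.  The other terms
are there to supply a composition, which comes from the identity
$T^kT^l=T^{k+l}$ and is strictly associative.  If we replace
$\cC(a,-)_+\wedge S^m$ by $\sigma(a,-)_m$, for another admissible
enrichment $\sigma$, the same formula gives a quasi-equivalence between
$\tau$ and $\sigma$.  So one construction proves both existence and
uniqueness.

\subsection{Organization of the paper}
Section~\ref{se:enrich} collects definitions and standard facts, and
gives a test for level equivalences.  Section~\ref{se:linear} constructs
$T$, and Section~\ref{se:comp} constructs the enrichment and the
comparison bimodule.  Theorem~\ref{th:main} is proved in
Section~\ref{se:main}.

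\subsection{Terminology}
Model categories have functorial factorizations, as in \cite{H,Ho2};
this is automatic for combinatorial ones.  A stable model category is a
pointed one whose suspension is invertible on the homotopy category.  We
write $Qa\ra a$ and $a\ra Fa$ for the cofibrant and fibrant replacements
given by the factorizations.  Topological spaces are compactly
generated.  A spectrum $X$ is an $\Omega$-spectrum if the maps
$|X_m|\ra\Omega|X_{m+1}|$ are weak equivalences, and then
$\pi_nX=\pi_{n+m}|X_m|$ for large $m$.  Maps of functors are called weak
or level equivalences if they are so at each object.  Level equivalences
of symmetric spectra are stable equivalences.

\subsection{Acknowledgments}
The framework of model enrichments and quasi-equivalences is Dugger's,
building on \cite{SS}.  Linearization is due to Goodwillie \cite{G}, and
applying a functor degreewise to a resolution is a standard device
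(cf.\ \cite{RSS}).  The use of a homotopy colimit over injections to
obtain strict products goes back to B\"okstedt \cite{Bo}; Yeakel
\cite{Y} applied it to linearization.  The order-preserving version is
the James construction of the free monoid on a pointed object, for which
see \cite{BL}.  We have also been guided by the principle that an
idempotent object carries a unique multiplication \cite[4.8.2]{Lu}.

\section{Enrichments and exact functors}
\label{se:enrich}

We begin with the definitions from \cite[Secs.~2,~3]{D} and a list of
the classical facts to be used.  We then show that maps between exact
functors can be tested on $\pi_0$.

\subsection{Model enrichments}
An \dfn{enrichment} of a category $\cA$ is a $\Spectra$-category $\sigma$
with the same objects, together with an enriched functor
$\Sigma^\infty\cA(-,-)_+\ra\sigma$ which is the identity on objects.
Given enrichments $\tau$ and $\sigma$, a \dfn{pointed bimodule} consists
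of symmetric spectra $B(a,b)$, commuting associative and unital actions
\[
\tau(b,c)\wedge B(a,b)\ra B(a,c),\qquad
B(b,c)\wedge\sigma(a,b)\ra B(a,c),
\]
and maps $S\ra B(a,a)$ from the sphere spectrum.  Acting on the latter
gives two \dfn{comparison maps} $\tau(a,b)\ra B(a,b)\la\sigma(a,b)$.  These
are required to agree on $\Sigma^\infty\cA(a,b)_+$.

An enrichment $\sigma$ of a model category is a \dfn{model enrichment} if,
for $a$ cofibrant and $b$ fibrant, $\sigma(a,b)$ takes weak equivalences
of such objects in either variable to stable equivalences.  A
\dfn{quasi-equivalence} of model enrichments is a pointed bimodule whose
comparison maps are stable equivalences for $a$ cofibrant and $b$
fibrant.  We also use this word for the equivalence relation so
generated.

Enrichments and bimodules pull back along a functor
$\Phi\colon\cM\ra\cN$, by $\Phi^*\sigma(a,b)=\sigma(\Phi a,\Phi b)$.  If
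$\Phi$ preserves weak equivalences and takes cofibrant-fibrant values,
then $\Phi^*$ visibly preserves model enrichments and
quasi-equivalences.  For a Quillen pair $(L,R)$, the two transport
operations are $L^*=(FLQ)^*$ and $L_*=(QRF)^*$.

\begin{lemma}[cf.\ {\cite[Prop.~3.9]{D}}]
\label{le:replace}
Every model enrichment $\sigma$ is quasi-equivalent to $(QF)^*\sigma$.
\end{lemma}

\begin{proof}
Both $Q$ and $F$ preserve weak equivalences, cofibrant objects and
fibrant objects.  So $Q^*\sigma$ and $F^*\sigma$ are model enrichments.
Consider the bimodule $\sigma(Qa,b)$, pointed by $Qa\ra a$.  Its
comparison maps are $\sigma(a,b)\ra\sigma(Qa,b)\la\sigma(Qa,Qb)$, and
these are stable equivalences for $a$ cofibrant and $b$ fibrant.  Dually,
$\sigma(a,Fb)$ is a quasi-equivalence between $F^*\sigma$ and $\sigma$.
Apply this second statement to $Q^*\sigma$.
\end{proof}

\subsection{Standard facts}
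From now on $\cM$ is stable and $\cC$ is its category of
cofibrant-fibrant objects.

\begin{enumerate}[(S1)]
\item A square in $\cM$ is a homotopy pushout if and only if it is a
homotopy pullback \cite[Rem.~7.1.12]{Ho2}.

\item Each $b\in\cC$ has a functorial simplicial resolution $b_\bullet$,
with $b_0=b$, with every $b_n$ in $\cC$, and with the degeneracies
$b\ra b_n$ weak equivalences.  (For $n\geq1$, factor the map from the
latching object to the matching object as a trivial cofibration followed
by a fibration.)  For $a\in\cC$, the function complex
$\Map(a,b)=\cC(a,b_\bullet)$ has $\pi_0=[a,b]$.  As a functor of $b$ it
preserves weak equivalences and homotopy pullbacks, and
$\Map(a,0)\simeq *$ \cite[Secs.~5.2,~5.4]{Ho2}.  By (S1) it is linear,
the zero map being the basepoint.

\item For a sequential spectrum $E$ of CW complexes, the unit
$E\ra\Omega(E\wedge S^1)$ is a $\pi_*$-isomorphism, and $-\wedge S^1$
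preserves $\pi_*$-isomorphisms.  Homotopy fibers and cofibers of spectra
agree up to a shift, so $-\wedge S^1$ also preserves homotopy pullback
squares \cite[Th.~7.4]{MMSS}.  The functor
$\Omega^\infty E=\colim_n\Sing\Omega^nE_n$ takes $\pi_*$-isomorphisms to
weak equivalences and preserves homotopy pullback squares.

\item Let $Y\colon\cK\ra\sSet_*$ be a small diagram, and form its pointed
Bousfield--Kan homotopy colimit.  If $\cK$ has contractible nerve and $Y$
takes all maps to weak equivalences, then each $Y(k)\ra\hocolim Y$ is a
weak equivalence \cite[IV.5.7]{GJ}.  If $\cK'\subseteq\cK$ and every
$(k\downarrow\cK')$ has contractible nerve, then
$\hocolim_{\cK'}Y\ra\hocolim_\cK Y$ is a weak equivalence
\cite[Sec.~19.6]{H}.
\end{enumerate}

For $b\in\cC$, factor $b\ra0$ functorially as a cofibration $b\ra Cb$
followed by a trivial fibration, and set $\Sigma b=F(Cb/b)$.  This gives
a natural homotopy pushout square in $\cC$:
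\begin{equation}
\label{eq:square}
\vcenter{\xymatrix{ b\ar[r]\ar[d] & Cb\ar[d]\\ 0\ar[r] & \Sigma b.}}
\end{equation}
The functor $\Sigma$ preserves weak equivalences, and $\Sigma0\simeq0$.
It preserves homotopy pushouts, because homotopy colimits commute with
one another.  By stability, every object of $\cC$ is weakly equivalent to
some $\Sigma b$.

\subsection{Exact functors}
Call $X\colon\cC\ra\Spectra$ \dfn{exact} if its values are
$\Omega$-spectra and each level $X_m$ is linear.  This property is
invariant under level equivalence.  For $a\in\cC$, put
\[ r_a=\Sigma^\infty\cC(a,-)_+ . \]
We say that a map $r_a\ra X$ \dfn{represents} $a$ if $X$ is exact and the
maps $\cC(a,b)\ra\pi_0X(b)$ induce bijections $[a,b]\ra\pi_0X(b)$.  Thus
an enrichment $\sigma$ is admissible exactly when each
$r_a\ra\sigma(a,-)$ represents $a$.

\begin{lemma}
\label{le:test}
A map $f\colon X\ra Y$ of exact functors which is bijective on $\pi_0$ at
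every object is a level equivalence.  In particular, if $r_a\ra X$ and
$r_a\ra Y$ represent $a$, then every map $X\ra Y$ under $r_a$ is a level
equivalence.
\end{lemma}

\begin{proof}
Applying $X$ to (\ref{eq:square}) gives isomorphisms
$\pi_nX(b)\cong\pi_{n+1}X(\Sigma b)$ for all $n\in\mathbb Z$, natural in
$X$.  Every object is weakly equivalent to a suspension.  So $\pi_nf$ is
bijective at all objects if and only if $\pi_{n+1}f$ is.  Hence $f$ is an
isomorphism on all homotopy groups, and such a map of $\Omega$-spectra is
a level equivalence.  For the second statement, note that
$\cC(a,b)\ra[a,b]$ is onto, so a map under $r_a$ induces the identity of
$[a,b]$ on $\pi_0$.
\end{proof}

\begin{cor}
\label{co:invariant}
An admissible enrichment $\sigma$ of $\cC$ takes weak equivalences in
either variable to level equivalences.
\end{cor}

\begin{proof}
In the second variable this is part of exactness.  For a weak equivalence
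$a\ra a'$, the map $\sigma(a',-)\ra\sigma(a,-)$ induces the bijection
$[a',-]\ra[a,-]$ on $\pi_0$, and Lemma~\ref{le:test} applies.
\end{proof}

\section{Linearization}
\label{se:linear}

This section gives a model $T$ for linearization which is compatible with
smash products.  The category $\cC$ may be large, but each value of $TG$
is built from a small diagram of values of $G$, so there is no problem of
size.

\subsection{The definition}
Let $G\colon\cC\ra\sSet_*$ be any functor.  The map $G(0)\ra G(b)$ is
split injective.  Regard $\Delta^1\wedge K$ as the cone on $K$, and
define
\begin{align*}
HG(b)&=\diag\bigl([n]\mapsto G(b_n)/G(0)\bigr),\\
UG(b)&=\text{the mapping cone of }\ G(Cb)\vee G(0)\ra G(\Sigma b).
\end{align*}
The degeneracies $b\ra b_n$ give a map $G\ra HG$.  Let $D$ be the mapping
cone of the fold map $S^0\vee S^0\ra S^0$; this is a circle with two
edges.  Then $D\wedge G(b)$ is the mapping cone of the fold map
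$G(b)\vee G(b)\ra G(b)$, so the square (\ref{eq:square}) induces a natural
map
\[ \lambda\colon D\wedge G\ra UG. \]
Identify $|D|$ with the topological circle.  The spaces $|U^nHG(b)|$,
$n\geq0$, with the structure maps $\lambda$, form a sequential spectrum
$EG(b)$.  Define
\[ TG(b)=\Omega^\infty EG(b), \]
and let $u\colon G\ra HG\ra TG$ be the natural map.

Let $K$ be a pointed simplicial set.  Both $H$ and $U$ commute with
$-\wedge K$, compatibly with $G\ra HG$ and $\lambda$.  Hence
$E(G\wedge K)\cong EG\wedge|K|$.  The usual maps
$(\Omega^nZ)\wedge|K|\ra\Omega^n(Z\wedge|K|)$ therefore give a natural
\dfn{assembly map}
\[ \alpha\colon TG\wedge K\ra T(G\wedge K). \]
Like those maps, $\alpha$ is associative and unital in $K$, and
$\alpha\circ(u\wedge K)=u$.

We extend $T$ to functors $X\colon\cC\ra\Spectra$ levelwise.  That is,
$(TX)_m=T(X_m)$, with structure maps
$T(X_m)\wedge S^p\ra T(X_m\wedge S^p)\ra T(X_{m+p})$.  For a symmetric
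spectrum $A$, consider the maps
\[
T(X_p)\wedge A_q\ra T(X_p\wedge A_q)\ra T\bigl((X\wedge A)_{p+q}\bigr).
\]
They are $\Sigma_p\times\Sigma_q$-equivariant and $S$-bilinear, because
$\alpha$ is natural and associative.  So they define a natural map
$\alpha\colon TX\wedge A\ra T(X\wedge A)$.  This is again associative,
unital and compatible with $u\colon X\ra TX$, as one sees by restricting
to smash products of individual levels.

\begin{lemma}
\label{le:linear}
If $G$ is linear, then each $U^nHG$ is linear, each $EG(b)$ is an
$\Omega$-spectrum, and $u\colon G\ra TG$ is a weak equivalence.
\end{lemma}

\begin{proof}
The maps $G(b)\ra G(b_n)/G(0)$ are weak equivalences.  Hence so is
$G\ra HG$, and $HG$ is linear.  Since $G(Cb)$ and $G(0)$ are weakly
contractible, $G(\Sigma b)\ra UG(b)$ is a weak equivalence.  As
$G\circ\Sigma$ is linear, so is $UG$.  Moreover, the image of
(\ref{eq:square}) under $G$ maps by weak equivalences to the square
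\[
\xymatrix{ G(b)\ar[r]\ar[d] & \Delta^1\wedge G(Cb)\ar[d]\\
\Delta^1\wedge G(0)\ar[r] & UG(b),}
\]
which is therefore a homotopy pullback.  Contracting the two cones
identifies the map from $G(b)$ to the homotopy pullback with the adjoint
$|G(b)|\ra\Omega|UG(b)|$ of $\lambda$.  So this adjoint is a weak
equivalence.  Applying the same argument to $HG$, $UHG$, and so on proves
the first two claims.  It follows that $HG\ra TG$ is a weak equivalence,
which proves the third.
\end{proof}

\begin{prop}
\label{pr:T}
\mbox{}\par
\begin{enumerate}[(a)]
\item If $X$ is exact, then $u\colon X\ra TX$ is a level equivalence.
\item The map $u\colon r_a\ra Tr_a$ represents $a$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) is Lemma~\ref{le:linear}, applied in each level.

For (b), let $G=\cC(a,-)_+$ and $E=EG$.  Then $HG=\Map(a,-)$, which is
linear by (S2).  By the proof of Lemma~\ref{le:linear}, the levels of $E$
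are linear and each $E(b)$ is an $\Omega$-spectrum.  We have
\[ (Tr_a)_m(b)=\Omega^\infty\bigl(E(b)\wedge S^m\bigr). \]
The functor $E$ takes weak equivalences to level equivalences and
homotopy pushouts to homotopy pullbacks, and $E(0)$ is levelwise
contractible.  So $(Tr_a)_m$ is linear by (S3).  The adjoint structure
maps of $Tr_a(b)$ are obtained by applying $\Omega^\infty$ to the units
$E(b)\wedge S^m\ra\Omega(E(b)\wedge S^{m+1})$.  By (S3) again, they are
weak equivalences.  Thus $Tr_a$ is exact.  Finally,
$\Map(a,b)\ra\Omega^\infty E(b)$ is a weak equivalence, and
$\pi_0\Map(a,b)=[a,b]$.
\end{proof}

\section{Composition}
\label{se:comp}

We now iterate $T$ to produce an enrichment of $\cC$, and compare it with
any other.  The construction uses only the formal properties of $u$ and
$\alpha$.  Proposition~\ref{pr:T} then identifies its homotopy type.

\subsection{Iterating the linearization}
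Let $\cI$ have objects $k=\{1,\dots,k\}$ for $k\geq0$, and
order-preserving injections as maps.  Concatenation $k+l$ makes it a
strict monoidal category, whose unit $0$ is initial.  An injection
$\phi\colon k\ra k'$ gives a natural transformation
$T^\phi\colon T^k\ra T^{k'}$, by inserting $u$ at the places outside the
image of $\phi$.  By naturality of $u$, this is functorial in $\phi$ and
takes concatenation to horizontal composition.  Iterating $\alpha$ gives
assembly maps for $T^k$, and these commute with the $T^\phi$.

For $X\colon\cC\ra\Spectra$, define
\[ JX=\hocolim_{k\in\cI}T^kX, \]
using the Bousfield--Kan formula at each object and in each level.  The
term $k=0$ gives a natural map $X\ra JX$.

\begin{lemma}
\label{le:J}
\mbox{}\par
\begin{enumerate}[(a)]
\item If $X$ is exact, then $X\ra JX$ is a level equivalence.
\item The map $r_a\ra Jr_a$ represents $a$.
\end{enumerate}
\end{lemma}

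\begin{proof}
(a) By Proposition~\ref{pr:T}(a) and induction, each $X\ra T^kX$ is a
level equivalence.  By two-out-of-three, so is every map in the diagram
$k\mapsto T^kX$.  Since $\cI$ has an initial object, (S4) applies.

(b) By Proposition~\ref{pr:T} and induction, $r_a\ra T^kr_a$ represents
$a$ for every $k\geq1$.  All maps in the diagram lie under $r_a$.  By
Lemma~\ref{le:test}, those in the full subcategory $\cI'$ of nonzero
objects are level equivalences.  The natural maps $k\ra k+1\la1$ show
that $\cI'$ has contractible nerve.  The category $(k\downarrow\cI')$ is
$\cI'$ for $k=0$, and has an initial object otherwise.  So by (S4), the
inclusion $Tr_a\ra Jr_a$ of the term $k=1$ is a level equivalence.  The
map $0\ra1$ gives a homotopy between $r_a\ra Jr_a$ and the composite
$r_a\ra Tr_a\ra Jr_a$, and the result follows.
\end{proof}

\subsection{The pairing}
For any $X$ and any $b\in\cC$, let $\epsilon\colon r_b\wedge X(b)\ra X$ be
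the evaluation map.  Define
\[
\mu_k\colon T^kr_b\wedge X(b)\xrightarrow{\ \alpha\ }
T^k\bigl(r_b\wedge X(b)\bigr)\xrightarrow{\ T^k\epsilon\ }T^kX .
\]
The properties of $\alpha$ give the following.
\begin{enumerate}[(P1)]
\item $\mu_k$ is natural in $X$ and in $k\in\cI$.
\item $\mu_0=\epsilon$.  For $X=r_b$, the restriction of $\mu_k$ along the
unit $S\ra r_b(b)$ is the identity.
\item For a symmetric spectrum $A$, the map $\mu_k$ for $X\wedge A$ is
$\alpha\circ(\mu_k\wedge A)$.
\item The maps $\mu_{j+k}\circ(\mu_j\wedge1)$ and
$\mu_j\circ(1\wedge\mu_k)$, from $T^jr_c\wedge T^kr_b(c)\wedge X(b)$ to
$T^{j+k}X$, are equal.
\end{enumerate}
Only (P4) needs comment.  By naturality and associativity of $\alpha$,
each of the two maps is the assembly map into
$T^j\bigl(r_c\wedge T^kr_b(c)\wedge X(b)\bigr)$, followed by $T^j$ of a map
\[ r_c\wedge T^kr_b(c)\wedge X(b)\ra T^kX. \]
This last map is $\mu_k\circ(\epsilon\wedge1)$ in the first case and
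$\epsilon\circ(1\wedge\mu_k)$ in the second.  Under the Yoneda lemma, both
correspond to the component of $\mu_k$ at $c$.

Applying $\mu_k$ to the functor $T^lX$ gives maps
$T^kr_b\wedge T^lX(b)\ra T^{k+l}X$.  By (P1) they are natural in
$(k,l)\in\cI\times\cI$.  The smash product of two Bousfield--Kan homotopy
colimits is canonically the homotopy colimit over the product category.
So we obtain
\begin{equation}
\label{eq:pairing}
Jr_b\wedge JX(b)\cong
\hocolim_{(k,l)\in\cI\times\cI}T^kr_b\wedge T^lX(b)
\ra\hocolim_{(k,l)\in\cI\times\cI}T^{k+l}X\ra JX,
\end{equation}
where the last map is induced by concatenation.  This pairing is natural
in $X$.

\begin{prop}
\label{pr:exist}
The spectra $\tau(a,b)=Jr_a(b)$ form an admissible enrichment of $\cC$.
For every $X$, the pairing \textup{(\ref{eq:pairing})} is an associative
and unital action $\tau(b,c)\wedge JX(b)\ra JX(c)$.
\end{prop}

\begin{proof}
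Composition is (\ref{eq:pairing}) for $X=r_a$, and the units are
$S\ra r_a(a)\ra Jr_a(a)$.  Concatenation is strictly associative, so the
two ways of forming a triple product are induced by maps of diagrams
over the same functor $\cI^3\ra\cI$.  These maps agree by (P4), applied to
$T^lX$.  The unit laws follow in the same way from (P2) and the
identities $0+k=k=k+0$.  Since $\mu_0=\epsilon$, the maps $r_a\ra Jr_a$
form an enriched functor, and the resulting action of $\cC$ on $JX$ is
the given one.  Admissibility is Lemma~\ref{le:J}(b).
\end{proof}

\begin{prop}
\label{pr:unique}
Let $\sigma$ be an enrichment of $\cC$ such that each
$\sigma_a=\sigma(a,-)$ is exact.  Then $B(a,b)=J\sigma_a(b)$ is a pointed
$\tau$--$\sigma$ bimodule, and $\sigma\ra B$ is a level equivalence.  If
$\sigma$ is admissible, then $\tau\ra B$ is a level equivalence too.
\end{prop}

\begin{proof}
The left action of $\tau$ is (\ref{eq:pairing}).  The assembly maps of the
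$T^k$ induce one for $J$, and the right action of $\sigma$ is
\[
J\sigma_a\wedge\sigma(a',a)\ra
J\bigl(\sigma_a\wedge\sigma(a',a)\bigr)\ra J\sigma_{a'} .
\]
It is associative and unital because $\alpha$ is.  It commutes with the
left action by (P1) and (P3).  Point $B$ by the maps
$S\ra\sigma_a(a)\ra J\sigma_a(a)$.  By (P1), (P2) and the unitality of
$\alpha$, the comparison maps are the bottom and right maps in the
commutative square
\[
\xymatrix{ r_a\ar[r]\ar[d] & \sigma_a\ar[d]\\ Jr_a\ar[r] & J\sigma_a.}
\]
In particular they agree on $r_a$, as required.  The right map is a level
equivalence by Lemma~\ref{le:J}(a).  If $\sigma$ is admissible, it follows
that $r_a\ra J\sigma_a$ represents $a$.  So does $r_a\ra Jr_a$, and hence
the bottom map is a level equivalence by Lemma~\ref{le:test}.
\end{proof}

\section{The main results}
\label{se:main}

It remains to pass from $\cC$ to $\cM$, and to check that admissibility
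is preserved by Quillen equivalences.

\subsection{Transporting admissible enrichments}
Call a functor between arbitrary model categories \dfn{good} if it
preserves weak equivalences and homotopy pushout squares, takes
cofibrant-fibrant values, and induces an equivalence of homotopy
categories.  Composites of good functors are good.  The functor $QF$ is
good, being naturally weakly equivalent to the identity.

\begin{lemma}
\label{le:good}
\mbox{}\par
\begin{enumerate}[(a)]
\item If $(L,R)$ is a Quillen equivalence between any two model
categories, then $FLQ$ and $QRF$ are good.
\item Let $\Phi\colon\cM\ra\cN$ be a good functor between stable model
categories.  If $\sigma$ is an admissible enrichment of the
cofibrant-fibrant objects of $\cN$, then $\Phi^*\sigma$ is an admissible
model enrichment of $\cM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Only the condition on homotopy pushouts needs checking.  A Reedy
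cofibrant square $P'$ is a homotopy pushout exactly when the map from its
pushout to its last vertex is a weak equivalence.  This is a map between
cofibrant objects.  Now $L$ preserves pushouts and Reedy cofibrant
squares, and it both preserves and reflects weak equivalences between
cofibrant objects \cite[Cor.~1.3.16]{Ho2}.  So $P'$ is a homotopy pushout
if and only if $LP'$ is one.  This settles the case of $FLQ$.  For $QRF$,
let $P$ be a homotopy pushout and choose a Reedy cofibrant replacement
$P'\ra RFP$.  The adjoint $LP'\ra FP$ is an objectwise weak equivalence.
Hence $LP'$, $P'$ and $QRFP$ are homotopy pushouts.

(b) Corollary~\ref{co:invariant} shows that $\Phi^*\sigma$ is a model
enrichment.  An equivalence of homotopy categories preserves zero
objects, so $\Phi0\simeq0$.  Therefore each $\sigma(\Phi a,\Phi-)$ is
exact.  Finally,
$[a,b]\cong[\Phi a,\Phi b]\cong\pi_0\sigma(\Phi a,\Phi b)$.
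\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(a) By Proposition~\ref{pr:exist} and Lemma~\ref{le:good}(b), $(QF)^*\tau$
is an admissible model enrichment of $\cM$.  Let $\sigma$ be another one.
By Lemma~\ref{le:replace} it is quasi-equivalent to $(QF)^*\sigma$, which
depends only on the restriction of $\sigma$ to $\cC$.  Apply
Proposition~\ref{pr:unique} to this restriction.  The bimodule $(QF)^*B$
is then a quasi-equivalence between $(QF)^*\tau$ and $(QF)^*\sigma$.

(b) Transport along a zig-zag is pullback along a composite of functors
of the forms $FLQ$ and $QRF$.  This composite is good by
Lemma~\ref{le:good}(a).  By Lemma~\ref{le:good}(b), it pulls an admissible
member of $\tau_\cN$ back to an admissible model enrichment of $\cM$,
which lies in $\tau_\cM$ by (a).  A single Quillen equivalence, read in
its two directions, gives the statements about $L^*$ and $L_*$.

(c) Let $\sigma$ be the given enrichment.  It is a model enrichment by the
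pushout-product axiom and Ken Brown's lemma.  For $a\in\cC$, the functor
$\sigma(a,-)\colon\cM\ra\Spectra$ is right Quillen, with left adjoint
$a\wedge-$.  So its values on $\cC$ are fibrant, hence $\Omega$-spectra.
Each level is a right Quillen functor to $\sSet_*$, and is therefore
linear on $\cC$ by (S1).  The derived adjunction gives
$\pi_0\sigma(a,b)=[S,\sigma(a,b)]\cong[a,b]$, compatibly with the maps
from $\cC(a,b)$.  Thus $\sigma$ is admissible, and (a) applies.
\end{proof}

\begin{remark}
\label{re:pairs}
Let $L\colon\cM\rightleftarrows\cN\colon R$ be any Quillen pair between
stable model categories, and let $\sigma$ be an admissible enrichment of
$\cN$.  The functor $FLQ$ still preserves weak equivalences and homotopy
pushouts, and $FLQ0\simeq0$.  So each $L^*\sigma(a,-)$ is exact, and
Proposition~\ref{pr:unique} gives a pointed bimodule over $\cC$ with
comparison maps
\[ \tau\longrightarrow B\xleftarrow{\ \sim\ }L^*\sigma . \]
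On $\pi_0$ this is the map induced by the derived functor of $L$.  By
(S1), the same holds for $QRF$, with the roles of $\cM$ and $\cN$
exchanged.
\end{remark}

\end{document}
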